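\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Motivic cohomological rigidity of Bott towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bott variety is the top of a tower of $\PP^1$-bundles, each obtained from a sum of two line bundles. We classify Bott varieties of all dimensions up to $\A^1$-weak equivalence: the Chow ring is a complete invariant. In fact each Bott variety carries an explicit affine-space bundle with affine total space, and every isomorphism of Chow rings comes from an isomorphism of these affine varieties. The classification extends to Bott--Samelson varieties. We also prove that in each dimension at least four, one $\A^1$-homotopy type can contain infinitely many $\A^1$-$h$-cobordism classes of smooth projective toric varieties.
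\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$. A \emph{Bott tower} over $k$ is a chain of morphisms
\begin{equation}\label{eq:tower}
B_n\longrightarrow B_{n-1}\longrightarrow\dots\longrightarrow B_1\longrightarrow B_0=\Spec k
\end{equation}
in which $B_j=P(V_j)$ is the variety of lines in a sum $V_j$ of two line bundles on $B_{j-1}$. We call $B=B_n$ a \emph{Bott variety}. Over $\C$ these are the Bott manifolds of Grossberg and Karshon \cite{GK}.

A point of $B$ determines a line in a fibre of each $V_j$. Let $J(B)$ be the variety whose points are the points of $B$ together with a complement to each of these $n$ lines. It is affine of dimension $2n$, and $J(B)\to B$ is a torsor under a vector bundle. In other words, $J(B)$ is a Jouanolou device for $B$ \cite{Jo}. The projection is therefore an $\A^1$-weak equivalence in the sense of Morel and Voevodsky \cite{MV}, and it identifies the Chow rings of $J(B)$ and $B$.

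We prove that the Chow ring determines this affine variety.

\begin{Theo}\label{theo:main}
For Bott varieties $B$ and $B'$ over $k$, the following are equivalent.
\begin{enumerate}
\item The graded rings $\CH^*(B)$ and $\CH^*(B')$ are isomorphic.
\item The varieties $J(B)$ and $J(B')$ are isomorphic.
\item $B$ and $B'$ are $\A^1$-weakly equivalent.
\end{enumerate}
Furthermore, every graded ring isomorphism $\CH^*(B')\to\CH^*(B)$ is induced by an isomorphism $J(B)\to J(B')$, and hence by an $\A^1$-weak equivalence.
\end{Theo}

\begin{Cor}\label{cor:main}
Let $Y$ and $Y'$ be iterated projectivizations of rank $2$ vector bundles, starting from $\Spec k$, in which each stage has a section. (Bott--Samelson varieties are of this form.) Then every graded ring isomorphism $\CH^*(Y')\to\CH^*(Y)$ is induced by an $\A^1$-weak equivalence.
\end{Cor}

An \emph{$\A^1$-$h$-cobordism} between smooth proper varieties $X$ and $X'$ is a proper surjective morphism $W\to\A^1$ from a smooth variety, with fibres $X$ and $X'$ over $0$ and $1$, such that the inclusions of these fibres are $\A^1$-weak equivalences \cite{AM}. We say \emph{$\A^1$-$h$-cobordant} for the equivalence relation that this generates. The equivalences in Theorem \ref{theo:main} do not always come from $\A^1$-$h$-cobordisms, as two Bott threefolds already show (Section \ref{section6}). A variant of one step in its proof shows that the gap between the two relations can be infinite.

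\begin{Theo}\label{theo:infinite}
For every $n\geq4$ there are infinitely many smooth projective toric $n$-folds over $k$ which are all $\A^1$-weakly equivalent, and no two of which are $\A^1$-$h$-cobordant.
\end{Theo}

These results concern two problems of Asok and Morel \cite{AM}. The first is to classify smooth proper varieties up to $\A^1$-weak equivalence. The second is to describe the $\A^1$-$h$-cobordism classes within one homotopy type. Over algebraically closed fields, they classified rational surfaces and showed that the two relations agree for them. In higher dimensions, classifications are known for projective bundles over $\PP^1$ \cite{AM}, projective bundles over curves \cite{HY}, and $\PP^1$-bundles over $\PP^2$ \cite{AKW}. All of those varieties have Picard number two. Theorem \ref{theo:main} solves the first problem for Bott varieties, where both the dimension and the Picard number are arbitrary. Theorem \ref{theo:infinite} shows that the structure sets of the second problem can be infinite. Asok, Kebekus and Wendt \cite{AKW} asked whether $\A^1$-weakly equivalent projective bundles can fail to be $\A^1$-$h$-cobordant. Our examples are $\PP^1$-bundles, but their question was raised for the base $\PP^2$, which we do not treat.

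The topological counterpart of Theorem \ref{theo:main} is the cohomological rigidity problem of Masuda and Suh \cite{MS}. Ishida realized filtered cohomology isomorphisms of Bott manifolds by diffeomorphisms \cite{I1}, and later treated Hirzebruch surface bundles \cite{I2}. Using these results, Choi, Hwang and Jang \cite{CHJ} realized all isomorphisms. So for $k=\C$ the conditions of Theorem \ref{theo:main} are also equivalent to $B$ and $B'$ being diffeomorphic. The theorem cannot extend to all toric varieties, since Fu, Gong, Ivanov and Li \cite{FGIL} found toric manifolds with isomorphic cohomology rings and different homotopy types.

Our key idea is taken from Ishida \cite[Lemma 3.3]{I1}: if sections of two line bundles have no common zero, then neither do their powers. He obtains negative powers by complex conjugation, which is not algebraic. On $J(B)$ the second row of a matrix in $\SL_2$ can serve as the conjugate of the first, and the whole argument becomes a calculation with graded matrices.

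Section \ref{section2} sets up these matrices. Section \ref{section3} proves the algebraic version of Ishida's theorem on rank $2$ bundles. In Section \ref{section4} we factor every isomorphism of Chow rings into four kinds of moves, and in Section \ref{section5} we realize the moves, proving Theorem \ref{theo:main} and Corollary \ref{cor:main}. Section \ref{section6} proves Theorem \ref{theo:infinite}.

Chow rings have integer coefficients throughout.

\section{Preliminaries}\label{section2}

We use three standard facts about the $\A^1$-homotopy category of smooth $k$-varieties; see \cite{MV} and \cite{AM}.
\begin{itemize}
\item The projection of a torsor under a vector bundle is an $\A^1$-weak equivalence.
\item If $X=U_1\cup U_2$ is an open cover, then $X$ is the homotopy pushout of $U_1\leftarrow U_1\cap U_2\to U_2$.
\item The graded Chow ring, with its pull-back maps, is a functor on this category.
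\end{itemize}

Let $\Lambda$ be a free abelian group of rank $n$. A \emph{Bott presentation} on $\Lambda$ is a sequence
\[
\mathcal P=\bigl((z_1,\alpha_1),\dots,(z_n,\alpha_n)\bigr)
\]
of pairs of elements of $\Lambda$ such that the elements $x_j:=(z_j+\alpha_j)/2$ form a basis of $\Lambda$, and each $\alpha_j$ lies in $\Lambda_{j-1}:=\Z x_1+\dots+\Z x_{j-1}$. Put
\[
I(\mathcal P)=\bigl(x_j(x_j-\alpha_j)\;;\;j=1,\dots,n\bigr)\subset\Sym\Lambda,
\qquad H=\Sym\Lambda/I(\mathcal P).
\]
The square-free monomials in the $x_j$ are a $\Z$-basis of $H$, so $H$ is torsion-free. The subring $H_m$ generated by $\Lambda_m$ is the ring attached to the first $m$ pairs, and $H_m=H_{m-1}\oplus H_{m-1}x_m$. Since $4x_j(x_j-\alpha_j)=z_j^2-\alpha_j^2$, we have
\begin{equation}\label{eq:relation}
z_j\equiv\alpha_j \pmod{2\Lambda},\qquad z_j^2=\alpha_j^2\ \text{ in } H.
\end{equation}

Let the torus $T=\Spec k[\Lambda]$ act on $(\A^2\setminus0)^n$ so that the coordinates $s_j,t_j$ of the $j$-th factor have degrees $x_j$ and $x_j-\alpha_j$. The action is free, and we write $B(\mathcal P)$ for the quotient. For $u\in\Lambda$, let $\cO(u)$ be the line bundle on $B(\mathcal P)$ whose local sections are the functions of degree $u$. Then $B(\mathcal P)$ is the top of a tower \eqref{eq:tower} with $V_j=\cO\oplus\cO(-\alpha_j)$. The tautological line bundle at the $j$-th stage is $\cO(-x_j)$, embedded in $V_j$ by $(s_j,t_j)$.

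Tensoring $V_j$ with a line bundle changes neither $B$ nor $J(B)$, so every Bott variety arises in this way. By the projective bundle formula, $u\mapsto c_1(\cO(u))$ identifies $H$ with $\CH^*(B(\mathcal P))$.

Let $R$ be a commutative $\Lambda$-graded ring, and let $a,b\in\Lambda$ be congruent modulo $2\Lambda$. Index the rows and columns of $2\times2$ matrices by the signs $+,-$. We say that $g\in\SL_2(R)$ has \emph{type $(a,b)$} if each entry $g_{\epsilon\delta}$ is homogeneous of degree $(\epsilon a-\delta b)/2$. (The element $0$ has every degree.) If such a matrix exists, we write $a\approx b$ over $R$. Comparing degrees gives the following.

\begin{Lemm}\label{lemm:types}
If $g$ has type $(a,b)$ and $h$ has type $(b,c)$, then $gh$ has type $(a,c)$ and $g^{-1}$ has type $(b,a)$. The identity matrix has type $(a,a)$, and
\[
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
has type $(a,-a)$. In particular, $\approx$ is an equivalence relation and $a\approx-a$.
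\end{Lemm}

Let $R(\mathcal P)$ be the coordinate ring of $(\SL_2)^n$ over $k$, graded so that the $j$-th universal matrix
\[
g_j=\begin{pmatrix}t_j&s_j\\-\bar s_j&\bar t_j\end{pmatrix},\qquad s_j\bar s_j+t_j\bar t_j=1,
\]
has type $(z_j,\alpha_j)$. Here $\bar s_j$ and $\bar t_j$ are new variables, of degrees $-x_j$ and $\alpha_j-x_j$. A graded $k$-algebra homomorphism $R(\mathcal P)\to R$ is the same thing as a list of $n$ matrices over $R$ of types $(z_j,\alpha_j)$.

\begin{Lemm}\label{lemm:device}
Let $B=B(\mathcal P)$. Then $J(B)\to B$ is a torsor under $\bigoplus_j\cO(-z_j)$, and $J(B)=\Spec R(\mathcal P)_0$. If $\mathcal P'$ is another Bott presentation on $\Lambda$, a graded isomorphism $R(\mathcal P')\to R(\mathcal P)$ induces an isomorphism $J(B)\to J(B(\mathcal P'))$ under which $\cO(u)$ pulls back to $\cO(u)$ for all $u\in\Lambda$.
\end{Lemm}

\begin{proof}
The quotient $V_j/\cO(-x_j)$ is $\cO(x_j-\alpha_j)$. So the complements to $\cO(-x_j)$ form a torsor under $\mathcal{H}om(\cO(x_j-\alpha_j),\cO(-x_j))=\cO(-z_j)$. The variety $J(B_j)$ parametrizes ordered pairs of distinct lines in the pull-back of $V_j$ to $J(B_{j-1})$. Hence it is affine by induction on $j$.

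A complement is the kernel of a unique retraction $V_j\to\cO(-x_j)$. A retraction is a pair of sections $\bar s_j,\bar t_j$ of $\cO(-x_j)$ and $\cO(\alpha_j-x_j)$ with $s_j\bar s_j+t_j\bar t_j=1$. Therefore the $T$-torsor $(\A^2\setminus0)^n\to B$ pulls back to the torsor $\Spec R(\mathcal P)\to J(B)$. It follows that the module of sections of $\cO(u)$ on $J(B)$ is $R(\mathcal P)_u$, and the remaining assertions follow.
\end{proof}

\section{Rank $2$ decomposable vector bundles over $J(B)$}\label{section3}

Fix a Bott presentation $\mathcal P$. Let $R_{\leq m}\subset R(\mathcal P)$ be the subalgebra generated by the entries of $g_1,\dots,g_m$. In this section we show that the relation $\approx$ can be read off from the Chow ring.

\begin{Theo}\label{theo:bundles}
Let $a,b\in\Lambda_m$ satisfy $a\equiv b\pmod{2\Lambda}$ and $a^2=b^2$ in $H$. Then $a\approx b$ over $R_{\leq m}$.
\end{Theo}

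We first give the algebraic form of \cite[Lemma 3.3]{I1}.

\begin{Lemm}\label{lemm:power}
Let $R$ be a commutative $\Lambda$-graded ring and let $u,v\in\Lambda$. If $u+v\approx u-v$ over $R$, then $pu+qv\approx pu-qv$ over $R$ for all integers $p,q$. In particular, $a\approx b$ implies $pa\approx pb$.
\end{Lemm}

\begin{proof}
Let $g$ have type $(u+v,u-v)$. Its entries $g_{+-}$, $g_{-+}$, $g_{++}$, $g_{--}$ have degrees $u$, $-u$, $v$, $-v$. Let $f_1$ be $g_{+-}$ if $p\geq0$ and $g_{-+}$ if $p<0$. Let $f_2$ be $g_{++}$ if $q\geq0$ and $g_{--}$ if $q<0$. Since $\det g=1$, the elements $f_1,f_2$ generate the unit ideal. So do $f_1^{|p|}$ and $f_2^{|q|}$, which have degrees $pu$ and $qv$. Taking homogeneous components, we find $h_1,h_2$ of degrees $-pu,-qv$ with $h_1f_1^{|p|}+h_2f_2^{|q|}=1$. The matrix
\[
\begin{pmatrix}f_2^{|q|}&f_1^{|p|}\\-h_1&h_2\end{pmatrix}
\]
has type $(pu+qv,pu-qv)$. The last assertion is the case $p=q$.
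\end{proof}

The induction below follows \cite[Proposition 3.4]{I1}. The calculation with primitive elements in it is due to Choi and Masuda \cite{CM}.

\begin{proof}[Proof of Theorem \ref{theo:bundles}]
We use induction on $m$, the case $m=0$ being trivial. The elements $u=(a+b)/2$ and $v=(a-b)/2$ lie in $\Lambda_m$, and $uv=0$ because $H$ is torsion-free. If $u$ or $v$ is zero, then $a=\pm b$ and Lemma \ref{lemm:types} applies. Otherwise, Lemma \ref{lemm:power} allows us to assume that $u$ and $v$ are primitive, and to change their signs freely.

Write $u=px_m+u_0$ and $v=qx_m+v_0$ with $u_0,v_0\in\Lambda_{m-1}$. If $p=q=0$, we are done by induction, so suppose not. The coefficient of $x_m$ in $uv=0$ gives
\[
pq\alpha_m+pv_0+qu_0=0.
\]
If $q=0$ this forces $v=0$, and if $p=0$ it forces $u=0$. So after changing signs we have $p,q>0$. The equation can be rewritten as $qu+pv=pqz_m$. As $u$ is primitive, $p$ divides $q$. As $v$ is primitive, $q$ divides $p$. Thus $p=q$, and
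\[
a=u+v=pz_m,\qquad b=u-v\in\Lambda_{m-1}.
\]
By \eqref{eq:relation}, $b\equiv p\alpha_m\pmod{2\Lambda}$ and $b^2=(p\alpha_m)^2$. Hence $b\approx p\alpha_m$ by induction. The matrix $g_m$ shows that $z_m\approx\alpha_m$, so $a\approx p\alpha_m$ by Lemma \ref{lemm:power}. Therefore $a\approx b$.
\end{proof}

\begin{Cor}\label{cor:bundles}
Let $B$ be a Bott variety.
\begin{enumerate}
\item Two sums of two line bundles on $J(B)$ with the same Chern classes are isomorphic.
\item For any Bott variety $B'$, every graded ring homomorphism $\phi:\CH^*(B')\to\CH^*(B)$ is induced by a morphism $J(B)\to J(B')$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Write the two bundles as $\cO(\frac{c+a}2)\oplus\cO(\frac{c-a}2)$ and $\cO(\frac{c+b}2)\oplus\cO(\frac{c-b}2)$. Equality of the second Chern classes means that $a^2=b^2$. A matrix of type $(a,b)$ is an isomorphism from the second bundle to the first.

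(2) Let $B'=B(\mathcal P')$. By \eqref{eq:relation} and Theorem \ref{theo:bundles}, there are matrices over $R(\mathcal P)$ of types $(\phi(z_j'),\phi(\alpha'_j))$. They define a morphism $\Spec R(\mathcal P)\to\Spec R(\mathcal P')$, equivariant for the homomorphism of tori given by $\phi$. The induced morphism $J(B)\to J(B')$ pulls $\cO(u)$ back to $\cO(\phi(u))$.
\end{proof}

In topology, part (2) and Whitehead's theorem would now produce homotopy equivalences. That shortcut is not available here. For example, over $\mathbb R$ a motivic self-map of $\PP^1$ of degree $2\langle1\rangle-\langle-1\rangle$ (see \cite{Mo}) is the identity on the Chow ring, but has degree $3$ on real points. We will therefore build our maps out of pieces that are visibly invertible.

\section{Moves between Bott presentations}\label{section4}

We consider four operations on a Bott presentation, which we call \emph{moves}.
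\begin{description}
\item[Reordering] Permute the pairs, provided that the result is a Bott presentation.
\item[Sign change] Replace $(z_j,\alpha_j)$ by $(-z_j,\alpha_j)$.
\item[Twist] Replace $(z_j,\alpha_j)$ by $(z_j,\alpha')$, where $\alpha'\in\Lambda_{j-1}$ satisfies $\alpha'\equiv\alpha_j\pmod{2\Lambda}$ and $\alpha'^2=\alpha_j^2$ in $H$.
\item[Exchange] If the $j$-th and $(j+1)$-st pairs are $(2a,2\beta)$ and $(b,a)$ with $a,b,\beta\in\Lambda$, replace them by $(2b,2\beta)$ and $(a,b)$.
\end{description}

Each move gives a Bott presentation with the same ideal, and is undone by a move of the same kind. This is clear for the first two. A twist adds an element of $\Lambda_{j-1}$ to $x_j$. It changes the $j$-th generator of the ideal by $\frac{\alpha_j-\alpha'}2\cdot\frac{\alpha_j+\alpha'}2$, which vanishes in $H_{j-1}$. An exchange keeps $x_{j+1}=(a+b)/2$ and replaces $x_j=a+\beta$ by $b+\beta=2x_{j+1}-x_j+2\beta$. It replaces the generators $a^2-\beta^2$ and $(b^2-a^2)/4$ by $b^2-\beta^2$ and $(a^2-b^2)/4$.

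\begin{Theo}\label{theo:moves}
Two Bott presentations $\mathcal P,\mathcal P'$ on $\Lambda$ with $I(\mathcal P)=I(\mathcal P')$ are connected by a finite sequence of moves.
\end{Theo}

Reorderings and twists are the switching and twisting operations of \cite{CHJ}, and our argument is modelled on theirs. They are left with isomorphisms between Hirzebruch surface bundles, for which they quote \cite{I2}. The exchange takes the place of that step. Lemma \ref{lemm:special} goes back to \cite{CMM}, and the use of residues modulo $2$ to \cite{CM} and \cite{CHJ}.

Fix $m<n$. Call $a\in\Lambda$ \emph{special} if $a\notin\Lambda_m$ and $a^2\in H_m\otimes\Q$. This notion depends only on the ideal and on $\Lambda_m$. Call an index $j$ special if $z_j$ is special; this forces $j>m$.

\begin{Lemm}\label{lemm:special}
Every special element is a rational multiple of $z_j$ for a special index $j$.
\end{Lemm}

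\begin{proof}
Let $a$ be special, and let $j>m$ be the least index with $a\in\Lambda_j$. Write $a=cz_j+u$ with $c\in\Q\setminus\{0\}$ and $u\in\Lambda_{j-1}\otimes\Q$. Then
\[
a^2=(c^2\alpha_j^2+u^2)+2cuz_j .
\]
The elements $1,z_j$ are a basis of $H_j\otimes\Q$ over $H_{j-1}\otimes\Q$, and $a^2$ lies in the latter ring. So $u=0$.
\end{proof}

Put $e_j=z_j/2$ if $\alpha_j\in2\Lambda$, and $e_j=z_j$ otherwise. Since $z_j=2x_j-\alpha_j$, the element $e_j$ is primitive in $\Lambda$. We say that a special index $j$ is
\begin{itemize}
\item a \emph{root} if $\alpha_j\in2\Lambda_m$,
\item \emph{isolated} if $\alpha_j\in\Lambda_m\setminus2\Lambda_m$,
\item a \emph{leaf} of a root $l$ if $\alpha_j=re_l$ for an odd integer $r$.
\end{itemize}
We call the presentation \emph{normal} if every special index is of one of these kinds.

\begin{Lemm}\label{lemm:normal}
Any Bott presentation can be made normal by twists at indices greater than $m$.
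\end{Lemm}

\begin{proof}
Twists change neither the $z_i$ nor the $\Lambda_i$, so they preserve the set of special indices. We treat these indices in increasing order. Let $j$ be the next one, and suppose that $\alpha_j\notin\Lambda_m$. Then $\alpha_j$ is special by \eqref{eq:relation}. By Lemma \ref{lemm:special},
\[
\alpha_j=cz_l=2cx_l-c\alpha_l
\]
for a special index $l<j$. Hence $2c\in\Z$ and $c\alpha_l\in\Lambda$.

If $c\in\Z$, then \eqref{eq:relation} allows us to twist $\alpha_j$ to $c\alpha_l\in\Lambda_{l-1}$. We then repeat the argument, which can happen only finitely often since $l$ decreases.

If $2c$ is odd, then $\alpha_l\in2\Lambda$. The index $l$ has already been treated. It is not isolated, and it is not a leaf because an odd multiple of a primitive element does not lie in $2\Lambda$. So $l$ is a root, and $\alpha_j=2ce_l$ shows that $j$ is a leaf of $l$.
\end{proof}

The $\Z/2$-vector space $\overline\Lambda=\Lambda/(\Lambda_m+2\Lambda)$ has basis $\overline x_{m+1},\dots,\overline x_n$. For a special index $j$ of a normal presentation, the image of $e_j$ in $\overline\Lambda$ is
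\begin{equation}\label{eq:residue}
\overline e_j=\begin{cases}
\overline x_j&\text{if $j$ is a root,}\\
0&\text{if $j$ is isolated,}\\
\overline x_l&\text{if $j$ is a leaf of $l$.}
\end{cases}
\end{equation}
In the last case $e_j=z_j$, and $e_j^2=r^2e_l^2$ where $\alpha_j=re_l$.

\begin{proof}[Proof of Theorem \ref{theo:moves}]
Suppose that $\mathcal P$ and $\mathcal P'$ have the same first $m$ pairs, where $0\leq m<n$. It is enough to make their first $m+1$ pairs agree by applying moves to both. We mark the data of $\mathcal P'$ with primes. By Lemma \ref{lemm:normal} we may assume that both presentations are normal. The element $z'_{m+1}$ is special, so $z'_{m+1}=cz_j$ for a special index $j$ of $\mathcal P$ and some $c\in\Q$.

\smallskip
\emph{Case 1: $\alpha_j\in\Lambda_m$.} A reordering brings the $j$-th pair to position $m+1$, so assume $j=m+1$. In $\Lambda/\Lambda_m$ we have $x'_{m+1}=cx_{m+1}$, and both $x'_{m+1}$ and $x_{m+1}$ are primitive there. So $c=\pm1$, and after a sign change if necessary, $z_{m+1}=z'_{m+1}$. By \eqref{eq:relation}, the elements $\alpha_{m+1},\alpha'_{m+1}\in\Lambda_m$ are congruent modulo $2\Lambda$ and have the same square. One twist makes them equal.

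\smallskip
\emph{Case 2: $j$ is a leaf of $l$.} Write $\alpha_j=re_l$ with $r$ odd. In $\Lambda/\Lambda_m$ the element $z_j=2x_j-rx_l$ is primitive, and $2x'_{m+1}=cz_j$. So $c=\pm2$. It follows that $\alpha'_{m+1}\in2\Lambda$. Hence $m+1$ is a root of $\mathcal P'$, and $e'_{m+1}=\pm e_j$.

The element $e_l$ is special and primitive. By Lemma \ref{lemm:special} applied to $\mathcal P'$, we have $e_l=\pm e'_i$ for a special index $i$ of $\mathcal P'$. Here $i\neq m+1$, because $e_l$ and $e_j$ are linearly independent. By \eqref{eq:residue},
\[
\overline{e'_i}=\overline e_l=\overline e_j=\overline{e'_{m+1}}=\overline{x'_{m+1}}.
\]
Applying \eqref{eq:residue} to $\mathcal P'$, we see that $i$ is a leaf of $m+1$. So for some odd $r'$,
\[
e_l^2=r'^2e_j^2=r'^2r^2e_l^2 .
\]
Thus $r=\pm1$ or $e_l^2=0$. In both cases $(re_l)^2=e_l^2$, and we may twist $\alpha_j$ to $e_l$.

Now $\alpha_l\in2\Lambda_m$ and $\alpha_j=x_l-\alpha_l/2$. We can therefore reorder so that the $l$-th and $j$-th pairs occupy positions $m+1$ and $m+2$. These pairs are $(2e_l,\alpha_l)$ and $(e_j,e_l)$. An exchange puts $(2e_j,\alpha_l)$ in position $m+1$. Since $z'_{m+1}=\pm2e_j$, the argument of Case 1, which does not use normality, completes the step.
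\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{section5}

\begin{Lemm}\label{lemm:realize}
If $\mathcal P'$ is obtained from $\mathcal P$ by a move, then $R(\mathcal P')$ and $R(\mathcal P)$ are isomorphic as $\Lambda$-graded $k$-algebras.
\end{Lemm}

\begin{proof}
We give the images in $\SL_2(R(\mathcal P))$ of the universal matrices $g'_i$. Those not mentioned are sent to $g_i$. In each case the types are correct by Lemma \ref{lemm:types}.

For a reordering, permute the matrices. For a sign change at $j$, send $g'_j$ to $wg_j$. Both maps are invertible.

For a twist at $j$, Theorem \ref{theo:bundles} gives a matrix $h$ of type $(\alpha_j,\alpha')$ whose entries are polynomials in those of $g_1,\dots,g_{j-1}$. Send $g'_j$ to $g_jh$. Since $g_1,\dots,g_{j-1}$ are unchanged, the inverse is $g_j\mapsto g'_jh^{-1}$.

For an exchange, $g_j$ has type $(2a,2\beta)$ and $g_{j+1}$ has type $(b,a)$. Apply Lemma \ref{lemm:power} to the subalgebra generated by the entries of $g_{j+1}$ alone. We obtain a matrix $h(g_{j+1})$ of type $(2b,2a)$ whose entries are polynomials in those of $g_{j+1}$. Send
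\[
g'_j\longmapsto h(g_{j+1})\,g_j,\qquad g'_{j+1}\longmapsto g_{j+1}^{-1}.
\]
These images have types $(2b,2\beta)$ and $(a,b)$, as required. The inverse is given by $g_{j+1}\mapsto (g'_{j+1})^{-1}$ and $g_j\mapsto h\bigl((g'_{j+1})^{-1}\bigr)^{-1}g'_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) follow from Lemma \ref{lemm:device} and the facts recalled in Section \ref{section2}. It remains to realize a given graded ring isomorphism $\phi:\CH^*(B')\to\CH^*(B)$.

Use $\phi$ to identify $\CH^1(B')$ with $\Lambda=\CH^1(B)$. Then $B=B(\mathcal P)$ and $B'=B(\mathcal P')$ for Bott presentations on $\Lambda$ with the same ideal, and $\phi$ becomes the identity. Theorem \ref{theo:moves} and Lemma \ref{lemm:realize} give a graded isomorphism $R(\mathcal P')\to R(\mathcal P)$. By Lemma \ref{lemm:device}, it induces an isomorphism $J(B)\to J(B')$ which acts as $\phi$ on $\CH^1$. The Chow rings are generated in degree one, so this isomorphism induces $\phi$.
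\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $Y=Y_n\to\dots\to Y_0$ be the tower, with $Y_j=P(W_j)$. A section gives a line subbundle of $W_j$. After tensoring with a line bundle, we may assume that there is an exact sequence $0\to\cO\to W_j\to M_j\to0$. In $\Lambda=\Pic Y$ put $x_j=[\cO_{P(W_j)}(1)]$ and $\alpha_j=-[M_j]$. These define a Bott presentation, and so a Bott tower $B=B_n\to\dots\to B_0$.

We construct morphisms $J(B_j)\to Y_j$ which are composites of torsors under line bundles, and which pull each $u\in\Pic Y_j$ back to $\cO(u)$. Suppose this is done for $j-1$. Since $J(B_{j-1})$ is affine, the exact sequence splits over it, and $W_j$ pulls back to $\cO\oplus\cO(-\alpha_j)$. Hence
\[
J(B_{j-1})\times_{Y_{j-1}}Y_j\cong J(B_{j-1})\times_{B_{j-1}}B_j,
\]
compatibly with the tautological line bundles. The variety $J(B_j)$ is a torsor under $\cO(-z_j)$ over the right side. Composing with the projection to $Y_j$ completes the induction.

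Thus $Y$ is $\A^1$-weakly equivalent to a Bott variety, and likewise $Y'$. Now apply Theorem \ref{theo:main}.
\end{proof}

\begin{Rema}
Section \ref{section3} and Lemma \ref{lemm:realize} work verbatim with $\Z$ in place of $k$. So the isomorphism $J(B)\to J(B')$ is defined over $\Z$, and it gives an $\A^1$-weak equivalence over any base.

The proof also recovers the theorem of \cite{CHJ}. Restrict each matrix $h$ in Lemma \ref{lemm:realize} to $\SU(2)^n$, and replace it by the matrix in $\SU(2)$ whose first row is the normalized first row of $h$. The same formulas then define diffeomorphisms of $\SU(2)^n$ that are equivariant for the compact torus, and these descend to the Bott manifolds.
\end{Rema}

\section{Proof of Theorem \ref{theo:infinite}}\label{section6}

The number $c_1^n$ of a smooth proper $n$-fold is invariant under $\A^1$-$h$-cobordism. Indeed, the morphism $W\to\A^1$ is flat and proper, and $\omega_W$ restricts to the canonical bundles of the two fibres. Intersection numbers of line bundles are constant in such a family.

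Let $Y$ be smooth and projective of dimension $n-1$, and put $\kappa=c_1(Y)$. On $X=P(\cO\oplus\cO(\alpha))$ we have $c_1(X)=\kappa+z$, where $z^2=\alpha^2$ and $z$ has degree $2$ on the fibres. Therefore
\begin{equation}\label{eq:degree}
c_1(X)^n=2\sum_{i\text{ odd}}\binom ni\kappa^{n-i}\alpha^{i-1}.
\end{equation}

For example, take $Y=\PP^1\times\PP^1$ and $\alpha=(1,\pm1)$. The two Bott threefolds have isomorphic Chow rings, so they are $\A^1$-weakly equivalent. By \eqref{eq:degree} they have $c_1^3=52$ and $c_1^3=44$, so they are not $\A^1$-$h$-cobordant. A pair of this kind in dimension five is implicit in the work of Borel and Hirzebruch \cite{BH} on flag varieties with the same Levi subgroup and different Chern numbers.

To obtain infinitely many varieties, we perform the sign change $g\mapsto wg$ near an exceptional curve. This imitates Wall's realization of reflections by diffeomorphisms \cite{Wa}. The use of projective bundles to detect the effect on Chern numbers follows Kotschick \cite{Ko} and Schreieder and Tasin \cite{ST}.

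Let $F$ be a smooth variety with a $\Gm$-action. For a line bundle $L$ on a smooth variety $S$, we write $F(L)\to S$ for the associated bundle with fibre $F$.

\begin{Lemm}\label{lemm:reflection}
Let $S$ be the blow-up of a smooth projective surface $S_0$ at the origin of an open subset $\A^2\subset S_0$, with exceptional curve $E$. For every $L\in\Pic S$, the varieties $F(L)$ and $F(L+2(L\cdot E)E)$ are $\A^1$-weakly equivalent.
\end{Lemm}

\begin{proof}
Write $L=D+mE$ with $D\in\Pic S_0$. We must compare $F(D+mE)$ with $F(D-mE)$. Fix a trivialization of $D$ on $\A^2$. Cover $S$ by $U_1=S\setminus E$ and
\[
U_2=\mathrm{Bl}_0\A^2=\bigl((\A^2\setminus0)\times\A^1\bigr)/\Gm,\qquad t\cdot(y,\tau)=(ty,t^{-1}\tau).
\]

Over $U_1$, the canonical section of $\cO(E)$ identifies $F(D+mE)$ with the variety $Z=F(D)|_{U_1}$, which does not depend on $m$. Over $U_2$, the variety $F(D+mE)$ is the quotient of $(\A^2\setminus0)\times\A^1\times F$ by the action
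\[
t\cdot(y,\tau,\xi)=(ty,\,t^{-1}\tau,\,t^{-m}\xi).
\]
The overlap is the slice $\tau=1$, namely $(\A^2\setminus0)\times F$. Its inclusion $\iota$ into $Z$ does not depend on $m$.

Forgetting $\tau$ is the projection of a line bundle. The first row $\rho:\SL_2\to\A^2\setminus0$ is a torsor under the additive group, and it is equivariant if $t$ acts on $\SL_2$ by left multiplication by $\mathrm{diag}(t,t^{-1})$. Put
\[
N_m=(\SL_2\times F)/\Gm,\qquad t\cdot(g,\xi)=(\mathrm{diag}(t,t^{-1})g,\,t^{-m}\xi),
\]
with quotient map $q_m$. Then $\rho$ makes $N_m$ a torsor under a line bundle over $((\A^2\setminus0)\times F)/\Gm$. It follows that $F(D+mE)$ is $\A^1$-weakly equivalent to the homotopy pushout of
\begin{equation}\label{eq:pushout}
Z\xleftarrow{\ f\ }\SL_2\times F\xrightarrow{\ q_m\ }N_m,\qquad f(g,\xi)=\iota(\rho(g),\xi).
\end{equation}

The automorphism $\theta(g,\xi)=(wg,\xi)$ descends to an isomorphism $N_m\to N_{-m}$, because $w\,\mathrm{diag}(t,t^{-1})=\mathrm{diag}(t^{-1},t)\,w$. So the diagram for $-m$ is isomorphic to \eqref{eq:pushout} with $f$ replaced by $f\circ\theta$. The matrix
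\[
w(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-s&1\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}
\]
satisfies $w(0)=1$ and $w(1)=w$. Consider the diagram
\[
Z\longleftarrow\A^1\times\SL_2\times F\longrightarrow N_m
\]
whose maps send $(s,g,\xi)$ to $f(w(s)g,\xi)$ and to $q_m(g,\xi)$. The inclusions at $s=0$ and $s=1$ are objectwise $\A^1$-weak equivalences from our two diagrams to this one. Hence the homotopy pushouts are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:infinite}]
Let $S$ be the blow-up of $\PP^2$ at two torus-fixed points. Let $E$ be one of the exceptional curves, and let $E'$ be the strict transform of the line through the two points. Then $E^2=E'^2=-1$, $E\cdot E'=1$ and $c_1(S)^2=7$. Each of $E$ and $E'$ contracts to a fixed point of a smooth toric surface, so Lemma \ref{lemm:reflection} applies to both.

For $m\geq0$ put $L_m=E+2m(E+E')$. The class $E+E'$ is orthogonal to $E$ and to $E'$. Hence the reflection $L\mapsto L+2(L\cdot E')E'$, followed by the reflection $L\mapsto L+2(L\cdot E)E$, takes $L_m$ to $L_{m+1}$.

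Let $F=P(\cO\oplus\cO(1))$ over $\PP^1$, with $\Gm$ scaling the second summand. If $\eta$ denotes the class of a point on $\PP^1$, then
\[
X_m:=F(L_m)=P\bigl(\cO\oplus\cO(L_m+\eta)\bigr)\longrightarrow S\times\PP^1
\]
is a smooth projective toric fourfold. By Lemma \ref{lemm:reflection}, all the $X_m$ are $\A^1$-weakly equivalent.

We have $L_m^2=-1$ and $c_1(S)\cdot L_m=1+4m$. With $\kappa=c_1(S)+2\eta$ and $\alpha=L_m+\eta$, we find
\[
\kappa^3=42,\qquad\kappa\alpha^2=2L_m^2+2c_1(S)\cdot L_m=8m.
\]
So \eqref{eq:degree} gives $c_1(X_m)^4=336+64m$, and no two of the $X_m$ are $\A^1$-$h$-cobordant.

For $n>4$, take $X_m\times\PP^{n-4}$. These varieties are again $\A^1$-weakly equivalent, and $c_1^n$ is a fixed positive multiple of $336+64m$.
\end{proof}

We do not know whether Theorem \ref{theo:infinite} holds for $n=3$. Nor do we know whether two Bott varieties are $\A^1$-$h$-cobordant whenever an isomorphism of their Chow rings preserves $c_1$.

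\end{document}
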